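\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\Tr{{\mathrm{Tr}}}
\def\Norm{{\mathrm{Norm}}}
\def\PG{{\mathrm{PG}}}
\def\AG{{\mathrm{AG}}}
\def\PGL{{\mathrm{PGL}}}
\def\Sym{{\mathrm{Sym}}}
\def\sgn{{\mathrm{sgn}}}
\def\cL{{\mathcal L}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Cyclic Cameron-Liebler line classes]{Cameron-Liebler line classes admitting a cyclic group of order $q^2+q+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we classify the Cameron-Liebler line classes of $\PG(3,q)$ that admit a projectivity of order $q^2+q+1$ and whose parameter $x\le\frac{q^2+1}{2}$ is smaller than $\frac{q^2+1}{2}-Kq^{15/8}$, where $K$ is an absolute constant. Nontrivial ones exist only if $q\equiv2\pmod3$. Up to equivalence and the addition of a star or a plane, there is then only one, and it has parameter $\frac{(q+1)^2}{3}$. We also construct affine two-intersection sets in $\AG(2,p^{2e})$ for every prime $p\equiv3\pmod4$ and every $e\ge1$.
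\end{abstract}

\maketitle

\section{Introduction}
The line classes studied here go back to Cameron and Liebler \cite{CL}, who met them as line orbits of collineation groups of $\PG(3,q)$ with equally many point orbits and line orbits. They have since reappeared as tight sets of the Klein quadric, as sources of strongly regular graphs, and as Boolean functions of degree one on Grassmann graphs; see \cite{FI} for a recent account. A set $\cL$ of lines of $\PG(3,q)$ is a {\it Cameron-Liebler line class with parameter $x$} if it shares exactly $x$ lines with each spread. Such a set has $x(q^2+q+1)$ lines. Its complement has parameter $q^2+1-x$, so we always take $x\le\frac{q^2+1}{2}$.

Write $star(P)$ for the set of lines on a point $P$, and $line(\pi)$ for the set of lines in a plane $\pi$. The classes with $x\le2$ are called {\it trivial}. By \cite{CL} they are the following:
\begin{enumerate}
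\item the empty set, with $x=0$;
\item the sets $star(P)$ and $line(\pi)$, with $x=1$;
\item the sets $star(P)\cup line(\pi)$ with $P\notin\pi$, with $x=2$.
\end{enumerate}
The main problem of the subject is to decide which other values of $x$ occur. Bruen and Drudge \cite{BD} obtained $x=\frac{q^2+1}{2}$ for all odd $q$, and further classes with this parameter are given in \cite{CP,GMP}. The published infinite families with other parameters all grew out of the computer searches of Rodgers \cite{rodgers}, who prescribed a cyclic group of order $q^2+q+1$. Feng, Momihara and Xiang \cite{FMX}, and independently De Beule, Demeyer, Metsch and Rodgers \cite{DDMR}, used this group to obtain $x=\frac{q^2-1}{2}$ for $q\equiv5,9\pmod{12}$. With the same group, Feng, Momihara, Rodgers, Xiang and Zou \cite{FMRXZ} obtained $x=\frac{(q+1)^2}{3}$ for $q\equiv2\pmod3$.

In the other direction, Metsch excluded $2<x\le q$ in \cite{Metsch1} and $2<x\le q\sqrt[3]{q/2}-\frac23q$ in \cite{Metsch2}. Gavrilyuk and Metsch \cite{GavM} found a congruence that excludes about half of all values. These results do not say which ratios $x/q^2$ are possible, even for classes admitting Rodgers' group.

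Here we determine these ratios for that group. We prove that a nontrivial class admitting it either has $x=\frac{q^2}{2}+O(q^{15/8})$, or is the class of \cite{FMRXZ}, possibly enlarged by a star and a plane (Theorem~\ref{thm:main}). So the only limit points of $x/q^2$ for such classes are $\frac13$ and $\frac12$. The family of \cite{FMRXZ} is unique for large $q$, and it has no cyclic counterpart when $q\not\equiv2\pmod3$. The theorem holds in all characteristics. We stress that it falls short of solving the main problem: it assumes the group, and it does not classify the classes with $x$ close to $q^2/2$.

The proof expresses a class with $x$ far from $q^2/2$ through the numbers of points that a line has on certain cubic surfaces, and the dual numbers for planes. These numbers behave like the numbers of fixed points of independent random permutations of three letters, with one exception: a surface is correlated with its dual. A comparison of fourth moments shows that only one dual pair of surfaces can be involved.

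Our second result concerns affine planes. Feng, Momihara and Xiang \cite{FMX} constructed two-intersection sets in $\AG(2,3^{2e})$ by an argument special to characteristic $3$. We show that their sets have two intersection numbers in every characteristic $p\equiv3\pmod4$ (Theorem~\ref{thm:aff}).

Section~\ref{sec:pre} contains some identities for line classes and the facts on finite fields that we quote. In Section~\ref{sec:orb} we study how lines meet the orbits of the cyclic group. The classification is proved in Section~\ref{sec:main}, and the affine sets are treated in Section~\ref{sec:aff}. Some open questions are listed at the end.

\section{Preliminaries}\label{sec:pre}
Throughout, $q$ is a power of the prime $p$, $N=q^2+q+1$, $F=\F_q$ and $E=\F_{q^3}$. We write $\Tr$ and $\Norm$ for the trace and the norm from $E$ to $F$. All constants implied by the notation $O(\cdot)$ are absolute.

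\subsection{Preliminaries on Cameron-Liebler line classes}
Let $W$ be the space of real functions on lines of the form
\[
h(\ell)=\sum_{P\in\ell}a(P),\qquad\text{where }\sum_Pa(P)=0 .
\]
We write $\E$ for the average over all $N(q^2+1)$ lines.

\begin{result}[\cite{CL,Pchar}]\label{res:W}
A set of lines with characteristic function $f$ is a Cameron-Liebler line class if and only if $f-\E f\in W$. Its parameter is then $(q^2+1)\E f$.
\end{result}

Given $h\in W$, put $b(\pi)=q^{-1}\sum_{P\in\pi}a(P)$ for each plane $\pi$. Counting the planes through a line, or through a point, we get
\[
\sum_\pi b(\pi)=0,\qquad h(\ell)=\sum_{\pi\supset\ell}b(\pi),\qquad q\,a(P)=\sum_{\pi\ni P}b(\pi).
\]
We call $a$ and $b$ the {\it weights} of $h$. They play dual roles, so each statement about them has a dual.

\begin{lemma}\label{lem:id}
For $h\in W$ and every point $P$ we have
\begin{align}
\sum_{\ell\ni P}h(\ell)&=q(q+1)\,a(P),\label{eq:star1}\\
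\sum_{\ell\ni P}h(\ell)^2&=q^2a(P)^2+q\sum_{\pi\ni P}b(\pi)^2,\label{eq:star2}\\
\sum_\ell h(\ell)^2&=q(q+1)\sum_Pa(P)^2=q(q+1)\sum_\pi b(\pi)^2,\label{eq:mom2}\\
\sum_\ell h(\ell)^3&=q^2\Big(\sum_Pa(P)^3+\sum_\pi b(\pi)^3\Big).\label{eq:mom3}
\end{align}
\end{lemma}
\begin{proof}
The point $P$ is on $N$ lines, and these cover every other point once. This gives \eqref{eq:star1}. Each plane on $P$ contains $q+1$ lines on $P$, and two such planes share one. So the left side of \eqref{eq:star2} equals $q\sum_{\pi\ni P}b(\pi)^2+\big(\sum_{\pi\ni P}b(\pi)\big)^2$, which is the right side. Multiplying \eqref{eq:star1} and \eqref{eq:star2} by $a(P)$ and summing over $P$ gives \eqref{eq:mom2} and \eqref{eq:mom3}.
\end{proof}

By \eqref{eq:star1}, the weights are invariant under every collineation that preserves $h$.

Now let $\cL$ be a Cameron-Liebler line class with parameter $x$ and characteristic function $f$. Put
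\[
\alpha=\frac{x}{q^2+1},\qquad \delta=1-2\alpha,\qquad \sigma=\alpha(1-\alpha),\qquad h=f-\alpha .
\]
Then $0\le\delta\le1$, $\delta^2+4\sigma=1$ and $h^2=\delta h+\sigma$. It follows that
\begin{equation}\label{eq:bern}
\E h^2=\sigma,\qquad \E h^3=\delta\sigma,\qquad \E h^4=\sigma(1-3\sigma).
\end{equation}
By \eqref{eq:star1} and \eqref{eq:mom2}, the weights of $h$ satisfy $|a|,|b|\le2$ and
\begin{equation}\label{eq:A}
A:=\sum_Pa(P)^2=\sum_\pi b(\pi)^2=\frac{\sigma N(q^2+1)}{q(q+1)}.
\end{equation}
The second identity below is a form of an identity of Gavrilyuk and Mogilnykh \cite{GMog}.

\begin{lemma}\label{lem:quad}
Let $\delta_1=(1+q^{-1})\delta$. For every point $P$ and every line $\ell$,
\begin{align}
a(P)^2+\frac1q\sum_{\pi\ni P}b(\pi)^2&=\delta_1a(P)+\frac{\sigma N}{q^2},\label{eq:point}\\
\sum_{P\in\ell}a(P)^2+\sum_{\pi\supset\ell}b(\pi)^2&=\delta_1h(\ell)+\frac{2\sigma N}{q(q+1)}.\label{eq:line}
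\end{align}
\end{lemma}
\begin{proof}
For \eqref{eq:point}, sum $h^2=\delta h+\sigma$ over the lines on $P$ and use \eqref{eq:star1} and \eqref{eq:star2}. Now sum \eqref{eq:point} over $P\in\ell$. The second term on the left becomes $\sum_{\pi\supset\ell}b(\pi)^2+A/q$, and \eqref{eq:line} follows from \eqref{eq:A}.
\end{proof}

\subsection{Preliminaries on finite fields}
We quote four results.

\begin{result}[Katz \cite{Katz}]\label{res:katz}
For $u,v\in F^*$, the number of $\xi\in E$ with $\Tr(\xi)=u$ and $\Norm(\xi)=v$ differs from $q+1$ by at most $3\sqrt q$.
\end{result}

The {\it sign} of a separable cubic over $F$ is the sign of the permutation that the Frobenius map induces on its roots. It is $-1$ if the cubic has exactly one root in $F$, and $+1$ if it has none or three.

\begin{result}[see {\cite[Section 2.3]{FMRXZ}}]\label{res:cubic}
Let $p\ne3$, and let $t^3+\beta t+\nu\in F[t]$ have nonzero discriminant $-4\beta^3-27\nu^2$. For odd $q$, its sign is $+1$ if and only if the discriminant is a square. For even $q$, its sign is $+1$ if and only if $1+\beta^3/\nu^2$ has absolute trace $0$.
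\end{result}

\begin{result}[Chebotarev; {\cite[Proposition 6.4.8]{FJ}}]\label{res:cheb}
Let $L$ be a Galois extension of the rational function field $F(c)$ whose degree and genus are $O(1)$. Let $\Gamma^0$ be the subgroup of its Galois group that fixes the constants of $L$, and let $\Gamma^1$ be the coset of $\Gamma^0$ that acts on the constants as $z\mapsto z^q$. Then each conjugacy class $\mathcal C\subseteq\Gamma^1$ is the Frobenius class of $q|\mathcal C|/|\Gamma^0|+O(\sqrt q)$ unramified points of $F$.
\end{result}

\begin{result}[Weil; {\cite[Section 5.4]{LN}}]\label{res:weil}
Let $\chi$ be a nonprincipal multiplicative character of $F$, and let $\chi_s$ be its lift to $\F_{q^s}$ by the norm. Let $G\in F[t]$ be a monic separable cubic. There are complex numbers $\omega_1,\omega_2$ of modulus at most $\sqrt q$ such that $\sum_{t\in\F_{q^s}}\chi_s(G(t))=-\omega_1^s-\omega_2^s$ for all $s\ge1$.
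\end{result}

\section{The orbits of $C$ and their properties}\label{sec:orb}

\begin{notation}
We take $E\times F$ as the underlying vector space of $\PG(3,q)$, and identify $v\in E$ with the point $\langle(v,1)\rangle$. Let $P_0$ be the point $v=0$. For $\xi\in E$, let $\pi_\xi$ be the plane $\{\langle(v,w)\rangle:\Tr(\xi v)=w\}$. These are the planes not on $P_0$, and $\pi_0$ is the plane at infinity. Let $C$ be the cyclic group of order $N$ formed by the maps $(v,w)\mapsto(\lambda v,w)$ with $\Norm(\lambda)=1$. For $y,z\in F^*$ put
\[
S_y=\{v:\Norm(v)=y\},\qquad S_z^*=\{\pi_\xi:\Norm(\xi)=z\}.
\]
These are $C$-orbits of length $N$, and we denote the set of all $2(q-1)$ of them by $\cO$. For $S\in\cO$, let $n_S(\ell)$ be the number of elements of $S$ incident with the line $\ell$, and put $\tau_S=n_S-1$.

Define $\varepsilon\in\{0,\pm1\}$ by $\varepsilon\equiv q\pmod3$. We call $\{S_y,S_z^*\}$ a {\it dual pair} if $27yz=1$. There are no dual pairs when $p=3$. A line is {\it general} if it is neither on $P_0$ nor in $\pi_0$, and $\E'$ denotes the average over the general lines.
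\end{notation}

Under the Klein correspondence $C$ becomes the group used in \cite{rodgers,FMX,FMRXZ}. The polarity $v\leftrightarrow\pi_v$ normalizes $C$ and interchanges $S_y$ with $S_y^*$, so the statements below may be dualized. The orbits of $C$ on the points of $\pi_0$, and on the planes through $P_0$, have length $N/\gcd(3,q-1)$. By Result~\ref{res:katz},
\begin{equation}\label{eq:inc}
\text{each point of $S_y$ lies on $q+O(\sqrt q)$ planes of $S_z^*$.}
\end{equation}

\begin{lemma}\label{lem:conj}
Every cyclic subgroup of order $N$ of $\PGL(4,q)$ is conjugate to $C$.
\end{lemma}
\begin{proof}
As $N>3$ and $9\nmid N$, there is a prime $s\neq3$ dividing $N$, and $q$ has order $3$ modulo $s$. So an element of order $s$ of $\PGL(4,q)$ is conjugate to a map $(v,w)\mapsto(\zeta v,w)$ with $\zeta\in E\setminus F$ of order $s$. Its centralizer consists of the maps $(v,w)\mapsto(\lambda v,w)$, $\lambda\in E^*$. This group is cyclic, and $C$ is its only subgroup of order $N$.
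\end{proof}

The affine part of a general line is $\lambda(\gamma+F)$ with $\lambda\in E^*$ and $\gamma\in E\setminus F$, and each general line arises from $q(q-1)$ pairs $(\lambda,\gamma)$. Put $G(t)=\Norm(t+\gamma)$. This is an irreducible cubic, and we denote its discriminant by $D$.

\begin{lemma}\label{lem:count}
Let $\ell=\lambda(\gamma+F)$ and $c=\Norm(\lambda)$. Then $n_S(\ell)$ is the number of roots in $F$ of $G(t)-\phi_S(c)$, where
\[
\phi_S(c)=y/c\ \text{ if }S=S_y,\qquad \phi_S(c)=-Dzc\ \text{ if }S=S_z^*.
\]
\end{lemma}
\begin{proof}
The first case is clear. Let $m$ be the minimal polynomial of $\gamma$. By Euler's lemma, $\Tr(\gamma^j/m'(\gamma))$ equals $0,0,1$ for $j=0,1,2$. The plane $\pi_\xi$ contains $\ell$ if and only if $\Tr(\xi\lambda)=0$ and $\Tr(\xi\lambda\gamma)=1$. The solutions are therefore $\xi\lambda=(\gamma+t)/m'(\gamma)$ with $t\in F$. Since $\Norm(m'(\gamma))=-D$, we get $\Norm(\xi)=-G(t)/(Dc)$.
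\end{proof}

If $p\ne3$, we translate $t$ so that $G=t^3+\beta t+\nu$. The discriminant of $G-u$ is then
\begin{equation}\label{eq:Delta}
\Delta(u)=-27u^2+54\nu u+D.
\end{equation}
For $q\equiv2\pmod3$, the next computation is essentially in \cite[Section 3.1]{FMRXZ}.

\begin{lemma}\label{lem:sign}
Let $\{S,S'\}$ be a dual pair and $c\in F^*$. Then $G-\phi_S(c)$ and $G-\phi_{S'}(c)$ are both separable or both inseparable. In the first case, the product of their signs is $\varepsilon$.
\end{lemma}
\begin{proof}
The elements $u=\phi_S(c)$ and $u'=\phi_{S'}(c)$ satisfy $uu'=-D/27$. So \eqref{eq:Delta} gives
\[
\Delta(u')=-\frac{D}{27u^2}\,\Delta(u),
\]
which proves the first claim. Note that $G$ has sign $+1$, being irreducible. If $q$ is odd, then $D$ is a square, so the product of the signs is the quadratic character of $-3$. This is $\varepsilon$. If $q$ is even, then $u'=\nu^2/u$ and
\[
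\frac{\beta^3}{(\nu+u)^2}+\frac{\beta^3}{(\nu+u')^2}=\frac{\beta^3}{\nu^2}.
\]
By Result~\ref{res:cubic} applied to $G$, the right side has the same absolute trace as $1$. Hence the two signs differ exactly when $q$ is an odd power of $2$, that is, when $\varepsilon=-1$.
\end{proof}

This gives a short geometric description of the classes with parameter $\frac{(q+1)^2}{3}$.

\begin{proposition}\label{prop:ex}
Let $q\equiv2\pmod3$, and let $\{S,S'\}$ be the dual pair with $S=S_y$. Then $\frac13(n_S+n_{S'}-1)$ is the characteristic function of a $C$-invariant Cameron-Liebler line class $\cL_y$ with parameter $\frac{(q+1)^2}{3}$. All its lines are general, and the classes $\cL_y$, $y\in F^*$, are projectively equivalent.
\end{proposition}
\begin{proof}
Cubing permutes $F$. So a line on $P_0$ has $n_S=1$ and $n_{S'}=0$, and dually for a line in $\pi_0$. For a general line we have $\beta\ne0$, because $G$ is irreducible. If the two cubics of Lemma~\ref{lem:sign} are inseparable, each has a double and a simple root, and $n_S+n_{S'}=4$. Otherwise one of them has exactly one root in $F$ and the other has none or three. So $n_S+n_{S'}\in\{1,4\}$ on all lines.

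The function $n_S+n_{S'}$ is a sum of $2N$ characteristic functions of classes with parameter $1$. By Result~\ref{res:W}, $\cL_y$ is a class with parameter $\frac13(2N-q^2-1)=\frac{(q+1)^2}{3}$. Finally, $v\mapsto\lambda v$ maps $\cL_y$ to $\cL_{y\Norm(\lambda)}$.
\end{proof}

We now show that, up to fourth moments, Lemma~\ref{lem:sign} is the only dependence among the functions $\tau_S$.

\begin{proposition}\label{prop:mom}
Let $T=\sum_{S\in\cO}\rho_S\tau_S$, where the $\rho_S$ are real numbers with $\sum_S|\rho_S|=O(1)$. Then
\begin{align*}
\E'T^2&=\sum_S\rho_S^2+O(q^{-1/2}),\\
\E'T^4&=3\Big(\sum_S\rho_S^2\Big)^2+6\varepsilon\sum_{\{S,S'\}}\rho_S^2\rho_{S'}^2+O(q^{-1/2}),
\end{align*}
where the last sum is over the dual pairs.
\end{proposition}
\begin{proof}
Choose permutations $g_S\in\Sym(3)$, $S\in\cO$, uniformly at random, subject only to $\sgn(g_S)\sgn(g_{S'})=\varepsilon$ for each dual pair. Let $X_S$ be the number of fixed points of $g_S$ minus $1$. Given all the signs, the $X_S$ are independent and have mean $0$. We have $X_S=0$ if $g_S$ is odd. If $g_S$ is even, then $X_S$ is $2$ or $-1$ with probabilities $\frac13$ and $\frac23$. Hence $X_S^2$ has mean $1$ and $X_S^4$ has mean $3$. For $S\ne S'$, the mean of $X_S^2X_{S'}^2$ is $1+\varepsilon$ for a dual pair and $1$ otherwise. So the two formulas hold without error terms for $\sum_S\rho_SX_S$.

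It remains to show that, for any $I\subseteq\cO$ with $|I|\le4$, the distributions of $(\tau_S)_{S\in I}$ and $(X_S)_{S\in I}$ agree up to $O(q^{-1/2})$. We may assume that $q$ is large.

\smallskip
{\bf Step 1: Branch points.} Fix $\gamma$, and let $B_S$ be the set of $c\in\overline F^{\,*}$ for which $G-\phi_S(c)$ has a repeated root. Call $\gamma$ {\it good} if
\begin{enumerate}
\item[(a)] each $B_S$ is nonempty, and no $G-u$ with $u\in\overline F$ has a triple root;
\item[(b)] the sets $B_S$, $S\in I$, are pairwise disjoint, except that the members of a dual pair have the same set.
\end{enumerate}
We claim that all but $O(q^2)$ elements $\gamma$ are good.

Let $p\ne3$. Each pair $(\beta,\nu)$ comes from at most $3q$ elements $\gamma$. The roots $u_1,u_2$ of $\Delta$ satisfy $u_1u_2=-D/27\ne0$, so (a) holds if $\beta\neq0$. Both $S_y$ and its dual have the branch set $\{y/u_1,y/u_2\}$. For $y\ne y'$, the sets belonging to $y$ and $y'$ meet only if $y/y'$ equals $u_1/u_2$ or $u_2/u_1$. This is impossible if $p=2$, since then $u_1=u_2$. If $p\ge5$, it prescribes the value of $(u_1+u_2)^2/(u_1u_2)=-108\nu^2/D$, which leaves $O(q)$ pairs $(\beta,\nu)$.

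Let $p=3$, and discard the $\gamma$ of trace $0$. After a translation, $G=t^3+\kappa t^2+\nu$ with $\kappa\nu\ne0$, and $D=-\kappa^3\nu$. Then $G-u$ has a repeated root only for $u=\nu$, and (a) holds. The branch set is $\{y/\nu\}$ for $S_y$ and $\{1/(\kappa^3z)\}$ for $S_z^*$. So (b) fails only if $\nu=\kappa^3yz$ for some $S_y,S_z^*\in I$, which leaves $O(q)$ pairs $(\kappa,\nu)$. This proves the claim.

\smallskip
{\bf Step 2: The Galois group.} Let $\gamma$ be good and regard $c$ as an indeterminate. Let $L$ be the splitting field over $F(c)$ of the cubics $G(t)-\phi_S(c)$, $S\in I$. It is a compositum of at most $12$ rational function fields of degree $3$ over $F(c)$. So its degree is $O(1)$, and its genus is $O(1)$ by Castelnuovo's inequality \cite[Theorem 3.11.3]{Stich}.

We view its Galois group inside $\Sym(3)^I$. Let $M\le\Sym(3)^I$ consist of the elements whose components have equal signs on each dual pair contained in $I$. We claim that $M\le\Gamma^0$.

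Each cubic is irreducible over $\overline F(c)$. By (a), the inertia group at a point of $B_S$ acts on the roots of the cubic of $S$ as a group of order $2$. So $\Gamma^0$ projects onto each factor $\Sym(3)$. Suppose that $S\in I$ has no dual in $I$. By (b), this inertia group acts trivially on the other factors. Its conjugates therefore generate the whole factor of $S$.

Now let $\{S_y,S_z^*\}\subseteq I$ be a dual pair, so that $p\neq3$. The inertia group at a common branch point contains an element $\theta$ that is a transposition in these two factors and trivial in the others. At $c=0$ the cubic of $S_y$ is totally and tamely ramified, while that of $S_z^*$ is unramified because $G$ is separable. So some element of $\Gamma^0$ is a $3$-cycle in the first of the two factors and trivial in the second. Its commutator with $\theta$ is a $3$-cycle in the first factor and trivial in all others. The point $c=\infty$ gives such an element for the second factor. These two elements and $\theta$ generate the part of $M$ that belongs to the pair. This proves the claim.

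\smallskip
{\bf Step 3: Equidistribution.} The coset $\Gamma^1$ is a union of cosets of $M$, and a coset of $M$ is determined by the products of the signs on the dual pairs in $I$. By Lemma~\ref{lem:sign}, these products equal $\varepsilon$ for the Frobenius elements of all but $O(1)$ points of $F$. As $q$ is large, Result~\ref{res:cheb} shows that $\Gamma^1$ is the single coset on which they all equal $\varepsilon$. By Result~\ref{res:cheb} and Lemma~\ref{lem:count}, $(\tau_S)_{S\in I}$ has the required distribution when $\gamma$ is good and $\lambda$ is uniform in $E^*$. The other elements $\gamma$ form a proportion $O(1/q)$.
\end{proof}

\section{The classification of $C$-invariant Cameron-Liebler line classes}\label{sec:main}
By Lemma~\ref{lem:conj}, the following theorem applies to every class that admits a projectivity of order $q^2+q+1$.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ with the following property. Let $\cL$ be a $C$-invariant Cameron-Liebler line class of $\PG(3,q)$ with parameter $x\le\frac{q^2+1}{2}$. Then one of the following holds.
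\begin{enumerate}
\item[(i)] $\cL$ is trivial.
\item[(ii)] $q\equiv2\pmod3$, and $\cL$ is the union of a class $\cL_y$ of Proposition~\ref{prop:ex} with none, one or both of $star(P_0)$ and $line(\pi_0)$. In particular, $x-\frac{(q+1)^2}{3}\in\{0,1,2\}$.
\item[(iii)] $x\ge\frac{q^2+1}{2}-Kq^{15/8}$.
\end{enumerate}
\end{theorem}

We keep the notation $f,h,a,b,\alpha,\delta,\sigma$ of Section~\ref{sec:pre}. The weights are constant on $C$-orbits, and we write $w_S$ for the value of $a$ or $b$ on $S\in\cO$.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item The weights of the points in $\pi_0$ and of the planes on $P_0$ are $O(q^{-1/2})$.
\item Both $\sum_yw_{S_y}^2$ and $\sum_zw_{S_z^*}^2$ equal $\sigma+O(1/q)$.
\item For each $S\in\cO$ we have $w_S(\delta-w_S)=O(q^{-1/2})$.
\item On the general lines, $\delta h=\sum_Sw_S^2\tau_S+O(1/q)$.
\end{enumerate}
\end{lemma}
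\begin{proof}
The dual of \eqref{eq:point}, applied to $\pi_0$, gives $\sum_{P\in\pi_0}a(P)^2=O(q)$. The orbits in $\pi_0$ have length at least $N/3$, so (1) follows. Part (2) follows from (1) and \eqref{eq:A}.

Let $P\in S_y$. It lies on $q+1$ planes through $P_0$. By (1), (2) and \eqref{eq:inc} we get $\frac1q\sum_{\pi\ni P}b(\pi)^2=\sigma+O(q^{-1/2})$. Now \eqref{eq:point} gives (3).

A general line has one point in $\pi_0$ and lies in one plane on $P_0$. So (1) and \eqref{eq:line} give $\sum_Sw_S^2n_S=\delta h+2\sigma+O(1/q)$. Subtracting (2) gives (4).
\end{proof}

If $\delta<Kq^{-1/8}$, then (iii) holds. For the rest of the section we therefore assume
\begin{equation}\label{eq:ass}
\delta\ge Kq^{-1/8},
\end{equation}
where $K$ is sufficiently large. No implied constant will depend on $K$. Since $\delta\le1$, we have $q\ge K^8$, so $q$ is large as well.

Call $S\in\cO$ {\it heavy} if $w_S>\delta/2$, and {\it light} otherwise. By Lemma~\ref{lem:basic}(3),
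\begin{equation}\label{eq:hl}
w_S=\begin{cases}\delta+O(q^{-1/2}\delta^{-1}),&\text{if $S$ is heavy},\\ O(q^{-1/2}\delta^{-1}),&\text{if $S$ is light}.\end{cases}
\end{equation}
By \eqref{eq:ass} the error terms are at most $\delta/4$. Let $k$ be the number of heavy orbits. Then $k\delta^2=O(1)$ by Lemma~\ref{lem:basic}(2).

\begin{lemma}\label{lem:k0}
If $k=0$, then $\cL$ is trivial.
\end{lemma}
\begin{proof}
By \eqref{eq:bern} we have $\E h^3=\delta\,\E h^2$. So \eqref{eq:mom2} and \eqref{eq:mom3} give
\[
\delta_1A=\sum_Pa(P)^3+\sum_\pi b(\pi)^3.
\]
By \eqref{eq:hl} and Lemma~\ref{lem:basic}(1), all weights other than those of $P_0$ and $\pi_0$ are at most $\delta/4$ in absolute value. Hence $\delta A\le\frac12\delta A+16$, and $A=O(q^{1/8})$. On the other hand, \eqref{eq:A} gives $A\ge x(1-\alpha)\ge x/2$. So $x\le q$, and then $x\le2$ by \cite{Metsch1}.
\end{proof}

\begin{lemma}\label{lem:k2}
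If $k\ge1$, then $q\equiv2\pmod3$, $k=2$, and the two heavy orbits form a dual pair. Moreover $\delta=\frac13+O(q^{-1/2})$.
\end{lemma}
\begin{proof}
Let $j\le k/2$ be the number of dual pairs with both members heavy. By \eqref{eq:hl}, the bound $k\delta^2=O(1)$ and Lemma~\ref{lem:basic}(2), we have
\[
\sum_Sw_S^4=k\delta^4+O(q^{-1/2}),\qquad \sum_{\{S,S'\}}w_S^4w_{S'}^4=j\delta^8+O(q^{-1/2}).
\]
The lines that are not general form a proportion $O(q^{-2})$, so \eqref{eq:bern} holds for $\E'$ with this error. We apply Proposition~\ref{prop:mom} with $\rho_S=w_S^2$ and use Lemma~\ref{lem:basic}(4). This gives
\begin{align}
\delta^2\sigma&=k\delta^4+O(q^{-1/2}),\label{eq:second}\\
\delta^4\sigma(1-3\sigma)&=3(\delta^2\sigma)^2+6\varepsilon j\delta^8+O(q^{-1/2}).\label{eq:fourth}
\end{align}
By \eqref{eq:ass} we have $q^{-1/2}\delta^{-4}\le K^{-4}$. So \eqref{eq:second} and $\delta^2+4\sigma=1$ give
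\[
\delta^2=\frac{1+O(K^{-4})}{4k+1},\qquad \sigma=\frac{k}{4k+1}+O(K^{-4}).
\]
Equation \eqref{eq:fourth} says that $\sigma(6\sigma-1)+6\varepsilon j\delta^4=O(K^{-4})$. Substituting, we obtain
\[
\frac{k(2k-1)+6\varepsilon j}{(4k+1)^2}=O(K^{-4}).
\]
For $k=1$ the left side is $\frac1{25}$. For $k\ge3$ it is at least $\frac{2k(k-2)}{(4k+1)^2}\ge\frac6{169}$. For $k=2$ it is at least $\frac6{81}$ unless $\varepsilon j=-1$. As $K$ is large, we conclude that $k=2$, $j=1$ and $\varepsilon=-1$. Now $\delta^2\ge\frac1{10}$, and \eqref{eq:second} gives $9\delta^2=1+O(q^{-1/2})$.
\end{proof}

Lemma~\ref{lem:k2} will show that $\cL$ is close to some $\cL_y$. The next lemma turns closeness into equality.

\begin{lemma}\label{lem:rigid}
Let $q\equiv2\pmod3$ be large, and let $f_0$ be the characteristic function of $\cL_y$. Let $f_1$ be the characteristic function of a $C$-invariant Cameron-Liebler line class all of whose lines are general. If $\E(f_1-f_0)^2=O(q^{-1/2})$, then $f_1=f_0$.
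\end{lemma}
\begin{proof}
Put $d=f_1-f_0$, $\mu=\E d$ and $\theta=\E d^2$. The values of $d$ lie in $\{0,\pm1\}$, so $|\mu|\le\theta=O(q^{-1/2})$. Let $a',b'$ be the weights of $h'=d-\mu\in W$. By \eqref{eq:mom2},
\begin{equation}\label{eq:Ad}
\sum_Pa'(P)^2=\sum_\pi b'(\pi)^2=N\theta\big(1+O(q^{-1/2})\big).
\end{equation}
As $d$ vanishes on $star(P_0)$ and $line(\pi_0)$, \eqref{eq:star1} shows that $a'(P_0)$ and $b'(\pi_0)$ are $O(\theta)$. All other orbits of $C$ on points and planes have length $N$. So \eqref{eq:Ad} shows that every weight is $O(\theta^{1/2})$, and then \eqref{eq:mom3} gives $\E h'^3=O(\theta^{3/2})$. Since $d^3=d$, we also have $\E h'^3=\mu+O(\theta^2)$. Hence $\mu=O(\theta^{3/2})$.

Observe that $f_0=1$ wherever $d=-1$, and $f_0=0$ wherever $d=1$. Thus $d^2f_0=(d^2-d)/2$, and
\begin{equation}\label{eq:half}
\E(d^2f_0)=\frac\theta2\big(1+O(q^{-1/4})\big).
\end{equation}

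We now compute this average in a second way. Write $f_0=\frac13(n_S+n_{S'}-1)$ with $S=S_y$, and let $P\in S$. Summing \eqref{eq:star1} over $S$ gives
\[
Nq(q+1)\,a'(P)=\sum_\ell h'(\ell)\,n_S(\ell).
\]
As $|h'|\le d^2+\theta$ and $n_S\le3$, we get $a'(P)=O(\theta)$.

The point $P$ lies on $q+O(\sqrt q)$ planes of each orbit other than $\{\pi_0\}$. This is \eqref{eq:inc} for the orbits $S_z^*$, and the number is $q+1$ for the orbit of planes on $P_0$. So \eqref{eq:Ad} gives $\sum_{\pi\ni P}b'(\pi)^2=q\theta(1+O(q^{-1/2}))$. By \eqref{eq:star2},
\[
\sum_{\ell\ni P}h'(\ell)^2=q^2\theta\big(1+O(q^{-1/2})\big).
\]
Sum this over $P\in S$, and use $d^2=h'^2+2\mu d-\mu^2$. We obtain $\E(d^2n_S)=\theta(1+O(q^{-1/2}))$. The same holds for $S'$ by duality. Therefore
\[
\E(d^2f_0)=\frac\theta3\big(1+O(q^{-1/2})\big).
\]
For large $q$ this is compatible with \eqref{eq:half} only if $\theta=0$.
\end{proof}

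\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume \eqref{eq:ass}, and by Lemma~\ref{lem:k0} we may assume $k\ge1$. By Lemma~\ref{lem:k2}, we have $q\equiv2\pmod3$, the heavy orbits form a dual pair $\{S,S'\}$ with $S=S_y$ for some $y$, and $\alpha$ and $\delta$ both equal $\frac13+O(q^{-1/2})$. Let $T$ be the sum of $w_R^2\tau_R$ over the light orbits $R$. By Lemma~\ref{lem:basic}(4) and \eqref{eq:hl}, on the general lines
\[
f=\tfrac13(1+\tau_S+\tau_{S'})+3T+O(q^{-1/2})=f_0+3T+O(q^{-1/2}),
\]
where $f_0$ is the characteristic function of $\cL_y$. Proposition~\ref{prop:mom} and \eqref{eq:hl} give $\E'T^2=O(q^{-1/2})$. Hence $\E'(f-f_0)^2=O(q^{-1/2})$.

Since $q\equiv2\pmod3$, the group $C$ is transitive on $star(P_0)$ and on $line(\pi_0)$. So $\cL$ contains each of these sets or is disjoint from it. Removing them from $\cL$ leaves a $C$-invariant Cameron-Liebler line class of general lines. By Lemma~\ref{lem:rigid} this class is $\cL_y$, and (ii) holds.
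\end{proof}

\begin{remark}
The classes of \cite{FMRXZ} are $C$-invariant and have parameter $\frac{(q+1)^2}{3}$. For large $q$, the theorem therefore identifies them with the classes $\cL_y$. The classes of \cite{FMX,DDMR} fall under (iii).
\end{remark}

\section{Affine two-intersection sets}\label{sec:aff}
A point set of an affine plane is {\it of type $(m,n)$} if the sizes of its intersections with lines are exactly $m$ and $n$. In even order, maximal arcs provide examples. In odd order, Penttila and Royle \cite{PR} classified the sets of type $(3,6)$ in the planes of order $9$, and Rodgers \cite{rodgers} found an example in $\AG(2,81)$. Feng, Momihara and Xiang \cite{FMX} then obtained examples in $\AG(2,3^{2e})$ for all $e$. We know of no published examples in other odd characteristics. For $p=3$, the set below is equivalent to the one in \cite{FMX}.

\begin{theorem}\label{thm:aff}
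Let $p\equiv3\pmod4$ be a prime, $r=p^e$ with $e\ge1$, and $q=r^2$. Let $\chi$ be a multiplicative character of order $4$ of $F$. In the affine plane $\Pi=\{v\in E:\Tr(v)=1\}\cong\AG(2,q)$, the set
\[
\cK=\{v\in\Pi:\chi(\Norm(v))\in\{1,i\}\},\qquad i=\sqrt{-1},
\]
is of type $\big(\frac{q-r}{2},\frac{q+r}{2}\big)$.
\end{theorem}

We reduce the theorem to the evaluation of one character sum. The final step, which combines divisibility by $r$ with Weil's bound and a parity argument, follows \cite{FMX}. There the divisibility rests on the additivity of cubing in characteristic $3$. We obtain it instead from the finite field form of a classical quadratic transformation of hypergeometric functions.

\begin{lemma}\label{lem:sum}
With the notation of Theorem~\ref{thm:aff}, let $G\in F[t]$ be a monic irreducible cubic. Then $\sum_{t\in F}\chi(G(t))\in\{\pm r,\pm ir\}$.
\end{lemma}
\begin{proof}
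Let $H_s=\sum_{t\in\F_{q^s}}\chi_s(G(t))=-\omega_1^s-\omega_2^s$ be as in Result~\ref{res:weil}. We first show that $r^s$ divides $H_s$ in $\Z[i]$ when $6\mid s$.

The roots of $G$ lie in $E$. After an affine substitution, $H_s$ is a unit times $\sum_t\chi_s(t(t-1)(t-\lambda))$ with $\lambda\in E\setminus\{0,1\}$. Write $\lambda=\mu^2$ with $\mu\in\F_{q^s}$, and let $\eta=\chi_s^2$ be the quadratic character. For $t\ne0$ and $u=t+\lambda/t$, we have
\[
t(t-1)(t-\lambda)=t^2(u-1-\lambda),\qquad u\pm2\mu=(t\pm\mu)^2/t .
\]
For each $u\in\F_{q^s}$, the second identity gives
\[
\sum_{t+\lambda/t=u}\eta(t)=\eta(u+2\mu)+\eta(u-2\mu);
\]
one checks this separately when $u^2-4\mu^2$ is a nonzero square, a nonsquare, or zero. Hence
\[
\sum_t\chi_s(t(t-1)(t-\lambda))=\sum_u\chi_s(u-1-\lambda)\big(\eta(u+2\mu)+\eta(u-2\mu)\big).
\]
Since $1+\lambda\pm2\mu=(1\pm\mu)^2\ne0$, the right side is a sum of two unit multiples of the Jacobi sum $J(\chi_s,\eta)$. This is a Gaussian integer of modulus $r^s$. As $p$ is prime in $\Z[i]$, it is a unit times $r^s$. This proves the divisibility.

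Put $\zeta_j=(\omega_j/r)^6$. Taking $s=6$ and $s=12$, we see that $\zeta_1+\zeta_2$ and $2\zeta_1\zeta_2$ lie in $\Z[i]$. So $\omega_1/r$ and $\omega_2/r$ are integral over $\Z[\frac12]$, and hence so is $H_1/r$. Since $H_1\in\Z[i]$ and $r$ is odd, we get $H_1/r\in\Z[i]$.

By Result~\ref{res:weil}, $|H_1/r|\le2$. Moreover $H_1$ is a sum of $q$ units and $q$ is odd, so $1+i$ does not divide $H_1$. Thus $H_1/r$ has odd norm at most $4$, and it is a unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aff}]
The characteristic function of $\cK$ on $\Pi$ is
\[
\tfrac12+\tfrac12\,\mathrm{Re}\big((1-i)\chi(\Norm(v))\big).
\]
A line $\ell$ of $\Pi$ avoids $0$, so $\ell=\lambda(\gamma+F)$ with $\gamma\notin F$. We apply Lemma~\ref{lem:sum} to $G(t)=\Norm(t+\gamma)$ and find that $\sum_{v\in\ell}\chi(\Norm(v))$ is a unit times $r$. Hence $|\ell\cap\cK|=\frac{q\pm r}{2}$.

Suppose that all lines met $\cK$ in the same number $m$ of points. Counting from a point in $\cK$ and from a point outside it would give $|\cK|=1+(q+1)(m-1)=(q+1)m$, which is impossible. So both values occur.
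\end{proof}

\section*{Concluding Remarks}
We have shown that, away from $x\approx q^2/2$, a cyclic group of order $q^2+q+1$ yields only one family of nontrivial Cameron-Liebler line classes. We have not been able to remove the group from this statement. The identities of Section~\ref{sec:pre} hold for all classes, but \eqref{eq:inc} and Proposition~\ref{prop:mom} use the fact that the orbits are algebraic surfaces. It would be interesting to know whether $\frac13$ and $\frac12$ are the only limit points of $x/q^2$ for nontrivial classes in general.

Two further questions are left open. The first is to classify the classes in case (iii) of Theorem~\ref{thm:main}. For large powers $q$ of $4$, where no nontrivial class is known, this is the only case in which a nontrivial cyclic example can occur. The second is whether $\AG(2,p^{2e})$ has a two-intersection set when $p\equiv1\pmod4$. Our proof does not apply there, because $p$ splits in $\Z[i]$.

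\end{document}
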